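\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\DRev}{DRev}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ut}{\underline{t}}
\newcommand{\ot}{\bar{t}}

\title{An Exact Characterization of Deterministic Optimal Bundling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist sells bundles to a consumer with non-additive values. \citet{feng} gives sufficient conditions, stated in part on virtual values, under which a deterministic menu is optimal and can be computed. I find the exact condition on values under which a deterministic menu is optimal for every type distribution, regular or not. With ordered types, the bundles must contain a \emph{ladder}: a sequence of upgrades, each satisfying a ratio-monotonicity condition. A greedy algorithm finds the ladder, and each upgrade is sold at its monopoly price. Without a ladder, lotteries strictly raise revenue for some distribution on three types. I then drop the ordering. On a compact connected type space of any dimension, under a nondegeneracy assumption, the exact condition is that the types split into separate markets, each with its own ladder. For real-analytic values the characterization needs no further assumption, and the optimal menu consists of ladders growing from a common root.
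\end{abstract}

\section{Introduction}

A seller of one good can do no better than post a price, whatever the distribution of values \citep{myerson,riley}. A seller of several goods has no such guarantee: lotteries over bundles may beat every price list \citep{thanassoulis,hr15}. This can happen even when consumers differ in one dimension only. The literature therefore offers sufficient conditions for a menu of bundles to be optimal.

\citet{feng} gives conditions that leave the shape of the menu free. His Theorem 1 shows that the seller earns the upper envelope of the virtual values if virtual values have single-crossing differences and values have monotonic differences. His Theorem 2 computes the optimal menu if single crossing also holds between lotteries. These hypotheses restrict values and the type distribution jointly. It is natural to ask how much of the conclusion comes from the values alone, and exactly which values deliver it.

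This paper answers that question. Call a valuation \emph{lottery-proof} if, for every type distribution, deterministic mechanisms earn as much as stochastic ones. The menu may change with the distribution, and no structure is imposed on it. The main result (Theorem \ref{t:ordered}) is that, with ordered types, a valuation is lottery-proof if and only if it has a \emph{ladder}. A ladder leads from the empty bundle to each type's efficient bundle by a sequence of upgrades. At each step, consumers who value the upgrade more also value every other change of bundle more, relative to the upgrade. A greedy algorithm finds the ladder, and the optimal mechanism charges the monopoly price for each upgrade (Theorem \ref{t:price}). If there is no ladder, three types are enough to make lotteries profitable.

The hypotheses of Feng's Theorem 2 imply that there is a ladder. Hence a valuation that satisfies them for \emph{one} distribution has a deterministic and explicit optimal mechanism for \emph{all} distributions (Proposition \ref{p:feng}). For a fixed distribution, I also replace monotonic differences in his Theorem 1 by a necessary and sufficient condition, and in his Theorem 2 by the mere ordering of types (Proposition \ref{p:envelope}).

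I then turn to multidimensional types, which Feng leaves for future research. Theorem \ref{t:general} allows any compact connected type space and assumes no monotonicity. Under a nondegeneracy assumption, a valuation is lottery-proof if and only if the types split into finitely many markets, each with a ladder whose bundles are worthless in the other markets. Each market must then be one-dimensional. For real-analytic values this yields a complete answer (Corollary \ref{c:analytic}).

\subsection{Related Literature}

\textbf{Distribution-Free Optimality:} The closest paper is \citet{yang26}. With smooth values that increase in a one-dimensional type, he shows that a ``generalized frontier'' of allocations is an optimal menu for every distribution. It remains optimal among stochastic mechanisms if its incremental demand curves are ordered by elasticity, and prices can then be set upgrade by upgrade. He also allows infinite allocation spaces and redistributive objectives. In his setting a ladder is closely related to such a frontier, and Theorem \ref{t:price} should be read as an order-free version of his sufficiency result. Yang also proves a converse for a given menu, under the maintained assumption that its increments are ordered by elasticity. The main contribution here is necessity with no such assumption. That one menu serves all distributions, that its increments are ordered, and (in Theorem \ref{t:general}) that types are comonotonic within each market are all conclusions.

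\citet{hh} show that pure bundling is optimal for all distributions exactly when relative values rise with the value of the grand bundle. Their condition is that of a ladder with one step. \citet{hs} solve screening problems with two types and arbitrary values.

\textbf{Optimal Bundling and Product Lines:} Besides \citet{feng}, conditions that depend on the distribution are given by \citet{ghili} for pure bundling, \citet{yang25} for nested bundling, and \citet{bbhs} for upgrade pricing with additive values. Pricing upgrades separately is the method of \citet{wilson} and \citet{jm}. Single crossing between lotteries is studied by \citet{klr}.

\textbf{Bunching and Randomization:} \citet{strausz} shows that lotteries can help in one-dimensional screening when the best deterministic mechanism has bunching. \citet{toikka} and \citet{augias} develop ironing for allocations that are ordered in advance. Here no order on bundles is given.

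\section{Setup}

There are $n$ goods, and $\B=2^{\{1,\dots,n\}}$ is the set of bundles. Types lie in a compact metric space $T$. The value $v(b,t)$ is continuous in $t$, with $v(\emptyset,t)=0$, and extends linearly to lotteries $a\in\Delta(\B)$. Values are net of production costs and may be negative. The theorems use only that $\B$ is a finite set containing an option of value zero. Let
\[
V(t)=\max_{b\in\B}v(b,t),\qquad T_+=\{t:V(t)>0\}.
\]
A bundle is \emph{efficient} for $t$ if it attains $V(t)$.

A \emph{mechanism} is a measurable map $(a,p):T\to\Delta(\B)\times\mathbb{R}$ such that
\[
U(t):=v(a(t),t)-p(t)\ \ge\ \max\{0,\ v(a(t'),t)-p(t')\}\quad\text{for all }t,t'.
\]
These are the individual rationality (IR) and incentive compatibility (IC) constraints. The mechanism is \emph{deterministic} if every $a(t)$ is a bundle. For a Borel distribution $F$ on $T$, let $\Rev(F)$ be the supremum of $\E_F[p]$ over mechanisms, and $\DRev(F)$ the supremum over deterministic mechanisms. The valuation is \emph{lottery-proof} if $\Rev(F)=\DRev(F)$ for every $F$.

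If $F$ has finite support, only the constraints among types in the support matter, because other types can be left to choose among the contracts offered and $(\emptyset,0)$. Both suprema are then attained.

\section{Solving the Problem}

\subsection{Ladders and Upgrade Prices}

Let $M\subseteq T_+$ be closed in $T_+$. Given bundles $b_0=\emptyset,b_1,\dots,b_m$, define the value of the $k$th \emph{upgrade} and the set of types who want the first $k$ upgrades:
\[
d_k(t)=v(b_k,t)-v(b_{k-1},t),\qquad T_k=\{t\in M:d_1(t)>0,\dots,d_k(t)>0\}.
\]
Put $T_0=M$ and $T_{m+1}=\emptyset$. For $1\le k\le m$ and $t\in T_k$, the \emph{relative value} of $b$ is
\[
\rho_k(b,t)=\frac{v(b,t)-v(b_{k-1},t)}{d_k(t)}.
\]

\begin{definition}\label{d:ladder}
The sequence $b_0,\dots,b_m$ is a \emph{ladder} on $M$, and its members are \emph{rungs}, if
\begin{enumerate}
\item[(i)] for $0\le k\le m$, the bundle $b_k$ is efficient for every type in $T_k\setminus T_{k+1}$;
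\item[(ii)] for $1\le k\le m$ and $t,s\in T_k$, $d_k(t)<d_k(s)$ implies $\rho_k(b,t)\le\rho_k(b,s)$ for all $b\in\B$.
\end{enumerate}
\end{definition}

The definition involves neither a distribution nor an order on types, and rungs need not be nested. Section \ref{s:general} also needs several ladders side by side.

\begin{definition}
A \emph{ladder system} is a partition of $T_+$ into finitely many \emph{markets}, each closed in $T_+$, with a ladder on each, that is \emph{separated}: $v(b,t)\le0$ whenever $b$ is a rung of one market and $t$ lies in another.
\end{definition}

A ladder on $T_+$ is a ladder system with one market. Given $F$, the monopoly revenue of the $k$th upgrade of a ladder is
\[
R_k=\max_{\pi>0}\ \pi\,F(\{t\in T_k:d_k(t)\ge\pi\}).
\]
If $F(T_k)>0$, let $\pi_k$ be the smallest maximizer.

\begin{theorem}\label{t:price}
Suppose there is a ladder system. For every $F$, it is optimal to offer each rung $b_k$ with $F(T_k)>0$, in each market, at the price $\pi_1+\dots+\pi_k$. The optimal revenue is the sum of the $R_k$ over all upgrades and markets. If each of these upgrades has only one monopoly price, all optimal mechanisms give almost every type the same payment and the same utility.
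\end{theorem}

No regularity is needed and $F$ may have atoms. Condition (ii) makes the sets of buyers of successive upgrades nested, so the separate monopoly solutions fit together. It also bounds information rents from below by those of the separate one-good problems. If monopoly prices are unique and almost every type values distinct bundles differently, the last statement shows that the optimal deterministic mechanism is unique up to null sets.

\subsection{Characterizing and Computing the Ladder}

I now show that a ladder is necessary, starting with one-dimensional types.

\begin{assumption}[Ordered types]\label{a:order}
$T=[\ut,\ot]$ with $\ut<\ot$. If $a\in\Delta(\B)$, $t<s$ and $v(a,t)>0$, then $v(a,s)\ge v(a,t)$.
\end{assumption}

This holds whenever each $v(b,\cdot)$ is nondecreasing. It requires neither monotonic differences nor differentiability, and ties are allowed.

\begin{algorithm}[Generating the ladder]\label{alg}
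Start with $b_0=\emptyset$ and $N_0=T$. For $k=1,2,\dots$:

\textbf{Step 1:} Let $N_k=\{t\in N_{k-1}:v(b_{k-1},t)<V(t)\}$. Stop if $\ot\notin N_k$.

\textbf{Step 2:} Among bundles $b$ with $v(b,\ot)>v(b_{k-1},\ot)$, let $b_k$ be any maximizer of
\[
\int_{N_k}\frac{v(b,t)-v(b_{k-1},t)}{v(b,\ot)-v(b_{k-1},\ot)}\,dt .
\]
\end{algorithm}

Since $v(b_k,\ot)$ rises with $k$, the algorithm stops after evaluating at most $|\B|^2$ integrals.

\begin{theorem}\label{t:ordered}
Suppose Assumption \ref{a:order} holds. The following are equivalent.
\begin{enumerate}
\item[(a)] The valuation is lottery-proof.
\item[(b)] $\Rev(F)=\DRev(F)$ for every $F$ with a continuous, positive density.
\item[(c)] $\Rev(F)=\DRev(F)$ for every $F$ supported on at most three types.
\item[(d)] There is a ladder on $T_+$.
\item[(e)] The output of Algorithm \ref{alg} is a ladder on $T_+$. Moreover, for $1\le k\le m$, $T_k$ is an interval containing $\ot$, on which $d_k$ and all $\rho_k(b,\cdot)$ are nondecreasing.
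\end{enumerate}
\end{theorem}

The substance is that (c) implies (e). With two types $t<s$, the seller trades the low type's surplus against the high type's rent by moving along the upper boundary of the convex hull of the points $(v(b,s),v(b,t))$. Now add a type $r$ between them. For suitable probabilities, the contracts of $t$ and $r$ must leave $s$ the same rent. If the tradeoff for one of them has a kink where the other's has none, the other must receive a lottery. Avoiding lotteries therefore forces the same bundles to trace the boundary for every pair of types, and these bundles form the ladder.

When a ladder exists and $\ut\in N_k$, the integral in Step 2 can be replaced by the integrand at $\ut$. Indeed, a nondecreasing relative value that agrees at $\ut$ and $\ot$ is constant. If the grand bundle is uniquely efficient for all types, the algorithm thus becomes a convex hull computation on the values of the two extreme types. It is the counterpart, for values, of Feng's chord test on virtual values.

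\begin{example}[Three types are needed]\label{e:three}
Let $T=[1,3]$, $v(\{1\},t)=t^2+4$, $v(\{2\},t)=0$ and $v(\{1,2\},t)=8t$. Values have monotonic differences. With two types $t<s$, where $s$ has probability $q$, it is optimal to give $s$ the grand bundle and $t$ a bundle maximizing $v(\cdot,t)-qv(\cdot,s)$. Now let types $1,2,3$ have probabilities $0.6,0.1,0.3$. The best deterministic menu sells $\{1\}$ at $5$ and $\{1,2\}$ at $16$, and earns $8.3$. Adding a $5/8$ chance of $\{1,2\}$ at price $7$ earns $8.5$.
\end{example}

\subsection{Discussion of Assumptions}\label{s:discussion}

In \emph{Feng's setting}, $T=[\ut,\ot]$, $v$ is continuously differentiable in $t$, and $F$ has a continuous, positive density $f$. The virtual values $\phi(b,t)=v(b,t)-\frac{1-F(t)}{f(t)}v_t(b,t)$ of distinct bundles are distinct functions, and $\phi(b,\ut)<0$ for $b\ne\emptyset$. A function is \emph{single-crossing} if its sign is monotonic. His hypotheses are:
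\begin{enumerate}
\item[(F1)] $\phi(b,\cdot)-\phi(b',\cdot)$ is single-crossing for all bundles $b,b'$;
\item[(F2)] $v(b,\cdot)-v(b',\cdot)$ is monotonic for all bundles $b,b'$;
\item[(F3)] $\phi(a,\cdot)-\phi(a',\cdot)$ is single-crossing for all lotteries $a,a'$.
\end{enumerate}
His Theorem 1 assumes (F1) and (F2). His Theorem 2 assumes all three.

\begin{proposition}\label{p:feng}
Suppose Assumption \ref{a:order} holds and $v(a,\cdot)-v(a',\cdot)$ is single-crossing for all lotteries $a,a'$. Then there is a ladder on $T_+$. Both hypotheses hold if, in Feng's setting, (F2) and (F3) hold for some $F$.
\end{proposition}

For instance, the tree $\emptyset,\{1\},\{1,2\},\{1,3\},\{1,2,3\}$ in Feng's Example 1 is a ladder. Suitably priced, it is optimal for every distribution and not only the uniform one. Ladders are strictly more general than (F3); see Section \ref{s:additive}.

Feng's Theorem 1 concerns one distribution, so it can apply to valuations that are not lottery-proof. It can be sharpened too. Call a set of bundles an \emph{envelope menu} if it attains $\max_b\phi(b,t)$ at every $t$ and no proper subset does. Under (F1), its members $c_0=\emptyset,c_1,\dots,c_l$ attain the envelope on successive intervals. Let $s_k$ be the lowest type at which $c_k$ attains it, let $s_{l+1}=\ot$, and let $g_k=v(c_k,\cdot)-v(c_{k-1},\cdot)$.

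\begin{proposition}\label{p:envelope}
In Feng's setting, suppose (F1) holds. An envelope menu can be priced to earn $\E[\max_b\phi(b,t)]$ if and only if
\begin{equation}\label{eq:down}
\sum_{i=j}^k\,[g_i(t)-g_i(s_i)]\ge0\quad\text{for all }1\le j\le k\le l\text{ and }t\in[s_k,s_{k+1}].
\end{equation}
This condition holds under (F2). It also holds under (F3) and Assumption \ref{a:order}.
\end{proposition}

If every envelope menu satisfies \eqref{eq:down}, the minimal optimal menus are exactly the envelope menus, which is the conclusion of Feng's Theorem 1. He shows that under (F3) alone there is one envelope menu and his algorithm finds it. His Theorem 2 therefore holds with (F2) replaced by Assumption \ref{a:order}.

\section{Multidimensional Types and Tree Bundling}\label{s:general}

This section drops Assumption \ref{a:order}. The type space may be a curve along which values rise and fall, a cube, or any other compact connected metric space.

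\begin{assumption}[Nondegeneracy]\label{a:nondeg}
$T$ is connected. There is no nonempty open set of types on which a bundle has a constant positive value, or on which two distinct bundles have the same positive values.
\end{assumption}

\begin{theorem}\label{t:general}
Suppose Assumption \ref{a:nondeg} holds. The valuation is lottery-proof if and only if there is a ladder system. In that case the markets can be chosen so that, within each, $v(\cdot,t)$ depends on $t$ only through $V(t)$.

Suppose also that $V>0$ on $T$, or that some bundle is efficient for all types. Then statements (a), (c) and (d) of Theorem \ref{t:ordered} are equivalent.
\end{theorem}

The second part covers the usual bundling model with free disposal and no costs. There, under Assumption \ref{a:nondeg}, a seller can ignore lotteries for all distributions only if the value of the grand bundle determines all other values. One-dimensional types, which much of the literature assumes, are thus necessary for the conclusion.

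Nondegeneracy can be removed when values are analytic. Keep one copy of any bundles with identical value functions. Let the \emph{root} $b^{root}$ be the most valuable bundle among those whose value does not depend on the type. It may be $\emptyset$.

\begin{corollary}\label{c:analytic}
Let $T\subseteq\mathbb{R}^d$ be compact and convex with nonempty interior, and let each $v(b,\cdot)$ be real-analytic on a neighborhood of $T$. The valuation is lottery-proof if and only if $v(b,t)-v(b^{root},t)$, with $b^{root}$ in the role of $\emptyset$, has a ladder system.
\end{corollary}

\begin{example}[A tree]\label{e:tree}
Let $T=[-1,1]$, $v(\{1\},t)=1$, $v(\{1,2\},t)=1+t$ and $v(\{1,3\},t)=1-t$, with other bundles worth zero. The root is $\{1\}$. Positive and negative types form two markets with one upgrade each, so a tree menu is optimal for every distribution. The original valuation has no ladder system: it would have a single market, in which types with the same $V$ share an efficient bundle (Lemma \ref{l:comon}). Hence nondegeneracy cannot simply be deleted from Theorem \ref{t:general}.
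\end{example}

With several markets, no fixed number of types can replace three.

\begin{example}[No bounded test]
Fix $K\ge2$ and $T=[-1,K]$. All bundles other than $c,b_1,\dots,b_K$ are worth zero. For $t\ge0$, let $v(c,t)=0$ and $v(b_j,t)=jt-\binom j2$. For $t\le0$, let
\[
v(c,t)=|t|,\qquad v(b_j,t)=-\tbinom j2\ \ (j<K),\qquad v(b_K,t)=\tfrac12|t|-(1-|t|)\tbinom K2 .
\]
Then $\emptyset,c$ is a ladder on $[-1,0)$, and $\emptyset,b_1,\dots,b_K$ is a ladder on $(0,K]$ with $d_j(t)=t-j+1$. Any ladder system must have these two markets and use $b_K$. As $v(b_K,-1)>0$, there is none, so the valuation is not lottery-proof. Yet a distribution on fewer than $K$ types misses some interval $(j-1,j]$ with $1\le j\le K$. The menu of Theorem \ref{t:price} then omits $b_K$ or prices it above $1$, and no type crosses markets. That menu is optimal, because the upper bound in the proof of Theorem \ref{t:price} does not use separation.
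\end{example}

\section{Additive Values}\label{s:additive}

With additive values the ladder condition takes a familiar form.

\begin{corollary}\label{c:additive}
Let $v(b,t)=\sum_{i\in b}w_i(t)$, where each $w_i$ is positive, continuous and nondecreasing on $[\ut,\ot]$. The valuation is lottery-proof if and only if every ratio $w_j/w_i$ is monotonic. In that case selling the goods separately is optimal for every distribution.
\end{corollary}

So if any form of bundling ever beats separate sales, lotteries sometimes beat all menus. The values $w_i(t)=t^i$ on $[1,2]$ are lottery-proof. For $n\ge3$ they violate (F3) under every distribution: (F3) implies that differences of lottery values are single-crossing (Appendix \ref{app:feng}), while a combination of $t,t^2,t^3$ can change sign twice.

\section{Conclusion}

With ordered types, a ladder is exactly what a multiproduct seller needs in order to post prices regardless of the type distribution. The ladder can be computed from values alone, and pricing it is a list of one-good problems. Without an order, but under nondegeneracy, the only new possibility is a division into separate markets.

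Two cases are not settled here. The first is that of valuations that are unordered, degenerate and not analytic; Example \ref{e:tree} suggests that their ladders may branch wherever a rung's value becomes constant. The second is a given distribution when there is no ladder, for which Proposition \ref{p:envelope} gives only a sufficient condition for a menu to be optimal.

\appendix

\section{Proofs for Pricing a Ladder}

Fix a ladder on a market $M$. Let $\delta_k$ equal $d_k$ on $T_k$ and $0$ on the rest of $M$. By condition (i), for $t\in M$,
\begin{equation}\label{eq:sum}
V(t)=\sum_k\delta_k(t),\qquad v(b_j,t)\le\sum_{i\le j}\delta_i(t),\ \text{ with equality if }t\in T_j .
\end{equation}

\begin{lemma}\label{l:comon}
\textup{(a)} If $t,s\in M$ and $V(t)\le V(s)$, then $0\le\delta_k(s)-\delta_k(t)\le V(s)-V(t)$ for all $k$.

\textup{(b)} Let $t_j\in T_j$, $j=1,\dots,l$, be cutoffs with $V(t_1)\le\dots\le V(t_l)$, and let $P_k=\sum_{j\le k}d_j(t_j)$. If $t\in M$ and $k$ is the number of $j$ with $V(t_j)\le V(t)$, then $(b_k,P_k)$ is best for $t$ among $(b_0,0),(b_1,P_1),\dots,(b_l,P_l)$.
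\end{lemma}

\begin{proof}
(a) By \eqref{eq:sum}, it suffices to rule out $\delta_j(t)<\delta_j(s)$ together with $\delta_k(t)>\delta_k(s)$, for any $t,s\in M$ and $j<k$. These inequalities give $t\in T_k$ and $s\in T_j$. Condition (ii) with $b=b_{j+1}$ gives
\[
d_{j+1}(s)/d_j(s)\ge d_{j+1}(t)/d_j(t)>0 .
\]
So $s\in T_{j+1}$ and $d_{j+1}(s)>d_{j+1}(t)$. Repeating yields $\delta_k(s)>\delta_k(t)$, a contradiction.

(b) By \eqref{eq:sum}, contract $j$ gives $t$ at most $\sum_{i\le j}[\delta_i(t)-\delta_i(t_i)]$. By (a), the terms are nonnegative for $i\le k$ and nonpositive for $i>k$. Also by (a), $t\in T_k$, so the bound is attained at $j=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:price}]
\textbf{Step 1: The menu earns the stated revenue.} Let $F(T_k)>0$. By Lemma \ref{l:comon}(a), $\delta_k$ is continuous, so $\{t\in M:\delta_k(t)\ge\pi_k\}$ is compact. Let $t_k$ minimize $V$ on it. The set equals $\{t\in M:V(t)\ge V(t_k)\}$, and $d_k(t_k)=\pi_k$, since otherwise the price could be raised. Write $Q(t)=F(\{s\in M:V(s)\ge V(t)\})$. Then $\delta_k(t)Q(t)\le R_k$, with equality at $t_k$. The inequality is strict if $V(t)<V(t_k)$, because $\pi_k$ is the smallest monopoly price.

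Suppose $V(t_{k+1})<V(t_k)$. Then $d_k(t_{k+1})<d_k(t_k)$ and $d_k(t_{k+1})Q(t_{k+1})<d_k(t_k)Q(t_k)$. By (ii), $d_{k+1}/d_k$ is at least as large at $t_k$ as at $t_{k+1}$, where it is positive. Multiplying gives $R_{k+1}<\delta_{k+1}(t_k)Q(t_k)$, which is impossible. So the cutoffs are ordered, and by Lemma \ref{l:comon}(b) the market yields $\sum_k\pi_kQ(t_k)=\sum_kR_k$. By separation no type gains from another market's rungs. Types outside $T_+$ buy nothing.

\textbf{Step 2: A lower bound on rents.} Take any mechanism. For $t\in T_k$, let $x_k(t)$ be $\rho_k(a(t),t)$ truncated to $[0,1]$. The values of the rungs with $t\in T_k$ rise from $0$ to $V(t)$, so
\begin{equation}\label{eq:value}
v(a(t),t)\le\sum_{k:\,t\in T_k}x_k(t)d_k(t).
\end{equation}
For $S\subseteq M$, let $X^S_k(y)=\sup\{x_k(t):t\in S\cap T_k,\ d_k(t)\le y\}$, with $\sup\emptyset=0$, and let $u^S_k(t)=\int_0^{\delta_k(t)}X^S_k(y)\,dy$. I claim that
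\begin{equation}\label{eq:rent}
U(s)\ge\sum_ku^S_k(s)\quad\text{for all }s\in S.
\end{equation}
For finite $S$, use induction on $V(s)$. If all $u^S_k(s)$ vanish, this is IR. Otherwise let $k$ be the largest index with $u^S_k(s)>0$. Choose $t\in S\cap T_k$ to maximize $x_k(t)$ subject to $d_k(t)<d_k(s)$. Then $V(t)<V(s)$ and $0<x_k(t)\le\rho_k(a(t),t)\le\rho_k(a(t),s)$. By IC,
\begin{align*}
U(s)-U(t)&\ge v(a(t),s)-v(a(t),t)\\
&\ge\sum_{j<k}[d_j(s)-d_j(t)]+x_k(t)[d_k(s)-d_k(t)]\ \ge\ \sum_j[u^S_j(s)-u^S_j(t)].
\end{align*}
The last inequality holds term by term. For $j<k$, use $X^S_j\le1$ and Lemma \ref{l:comon}(a). For $j=k$, use $X^S_k=x_k(t)$ on $[d_k(t),d_k(s))$. For $j>k$, use $u^S_j(s)=0$. This proves \eqref{eq:rent} for finite $S$.

Now write $X_k=X^M_k$. Given $s\in M$, take increasing finite sets containing $s$ along which $X^S_k(y)\to X_k(y)$ for every $k$ and rational $y$. By monotonicity, convergence holds for almost every $y$. So \eqref{eq:rent} holds for $S=M$.

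\textbf{Step 3: The upper bound.} For $0<\xi<\sup X_k$, let $y_k(\xi)=\inf\{y\ge0:X_k(y)\ge\xi\}$. By \eqref{eq:value} and \eqref{eq:rent}, for $t\in M$,
\[
p(t)\le\sum_k\Big[\delta_k(t)X_k(\delta_k(t))-\int_0^{\delta_k(t)}X_k\Big]
\le\sum_k\int_0^{\sup X_k}y_k(\xi)\,\mathbf{1}\{\delta_k(t)\ge y_k(\xi)\}\,d\xi .
\]
The second inequality holds because the bracket equals $\int_0^{X_k(\delta_k(t))}y_k(\xi)\,d\xi$. The $k$th term on the right is the payment under a random posted price, so its integral over $M$ is at most $R_k$. Types outside $T_+$ pay at most $0$. Hence the menu is optimal.

If the mechanism is optimal and $\pi_k$ is the only monopoly price, then $\sup X_k=1$ and $y_k=\pi_k$ almost everywhere. All the inequalities bind for almost every type. This gives $p=\sum_k\pi_k\mathbf{1}\{\delta_k\ge\pi_k\}$ and $U=\sum_k\max\{\delta_k-\pi_k,0\}$ on $M$, where the sums run over $k$ with $F(T_k)>0$, and $p=U=0$ outside $T_+$.
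\end{proof}

\section{Proofs for Characterizing and Computing the Ladder}\label{app:ordered}

Lemmas \ref{l:three}--\ref{l:assemble} assume the ordering in Assumption \ref{a:order}. They also allow $T$ to be a half-open interval $(\ut,\ot]$ with $v$ bounded, as Appendix \ref{app:general} requires. Write $v^t=v(\cdot,t)$ and
\[
A(t,s,\kappa)=\argmax_{b\in\B}\ [v(b,t)-\kappa v(b,s)].
\]
The maximum is nonnegative, because $\emptyset$ is available. I use two consequences of the ordering.

\begin{enumerate}
\item[(O1)] If $V(t)>0$ and $v(a,t)\ge0$, then $v(a,\cdot)$ is nondecreasing on $[t,\ot]$. To see this, mix $a$ with a bundle efficient for $t$ and let the weight on that bundle vanish.
\item[(O2)] Let $t<s$ and $\kappa>0$. If $A(t,s,\kappa)$ contains bundles of both positive and negative value to $t$, then it contains $\emptyset$, and on $[t,s]$ the values of its members are multiples of one positive function.
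\end{enumerate}
For (O2), take members $c,c'$ with $v(c,t)\le0<v(c',t)$, and their mixture $a$ with $v(a,t)=0$. The maximum equals $-\kappa v(a,s)$. By (O1), it is zero and $v(a,\cdot)=0$ on $[t,s]$. Varying $c$ and $c'$ gives the claim.

For $t<s$, call $(b,b')$ an \emph{edge at $(t,s)$} if $0\le v(b,t)<v(b',t)$ and $b,b'\in A(t,s,\kappa)$ for some $\kappa>0$. Its \emph{face} is $E=A(t,s,\kappa)$. Write $d=v(b',\cdot)-v(b,\cdot)$. Then $\kappa=d(t)/d(s)$, and comparing $b'$ with $\emptyset$ shows $\kappa\le1$. Given $d(t),d(s)>0$, the requirement $b,b'\in A(t,s,d(t)/d(s))$ says exactly that
\begin{equation}\label{eq:edge}
\frac{v(c,t)-v(b,t)}{d(t)}\le\frac{v(c,s)-v(b,s)}{d(s)}\quad\text{for all }c\in\B .
\end{equation}
Say that \emph{edges persist} if every edge at $(t,s)$ is an edge at $(t',s')$ whenever $t\le t'<s'\le s$.

\subsection{Three Types}

\begin{lemma}\label{l:three}
Suppose (c) holds. Let $t<r<s$ and $z=v^s-v^r$, and let $\alpha,\beta,\gamma\in(0,1)$ with $\alpha+\beta<1$. Let $A$ and $A'$ be the sets of bundles that maximize
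\[
h=v^t-\alpha v^r-\beta v^s\quad\text{and}\quad h'=v^r-\gamma v^s,
\]
respectively. Suppose $a\in\Delta(A)$ and $a'\in\Delta(A')$ satisfy $z(a)=z(a')$ and $v^t(a)\le\min\{v^r(a),v^s(a)\}$. Then $z(c)=z(c')$ for some $c\in A$ and $c'\in A'$.
\end{lemma}

\begin{proof}
Give $t,r,s$ the probabilities $1-\alpha-\beta$, $\alpha(1-\gamma)$ and $\beta+\alpha\gamma$. For a mechanism with allocations $a_i$ and utilities $U_i$, let $S_{ij}=U_i-U_j-(v^i-v^j)(a_j)$ be the slack in the constraint that $i$ not imitate $j$. Expanding shows that revenue equals
\begin{equation}\label{eq:dual}
h(a_t)+\alpha h'(a_r)+(\beta+\alpha\gamma)v^s(a_s)-[U_t+\alpha S_{rt}+\beta S_{st}+\alpha\gamma S_{sr}].
\end{equation}
Let $e$ be efficient for $s$. Assign $a,a',e$ to $t,r,s$, with utilities $0$, $(v^r-v^t)(a)$ and $(v^s-v^t)(a)$. IR holds, and the four terms in brackets vanish.

It remains to check the upward constraints. From $z=(1-\gamma)v^s-h'$ we get $z(e)\ge z(a')=z(a)$. From $(1-\gamma)v^r=h'+\gamma z$ we get $v^r(a')\ge v^r(a)$. Therefore
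\begin{align*}
S_{rs}&=z(e)-z(a')\ge0,\\
S_{tr}&=h(a)-h(a')+(1-\alpha-\beta)[v^r(a')-v^r(a)]\ge0,\\
S_{ts}&=h(a)-h(e)+(1-\alpha-\beta)[v^s(e)-v^s(a)]+\alpha[z(e)-z(a)]\ge0 .
\end{align*}
So this mechanism maximizes each term of \eqref{eq:dual}, and every optimal mechanism does too. In particular, every optimal mechanism has $a_t\in\Delta(A)$, $a_r\in\Delta(A')$ and $z(a_r)-z(a_t)=S_{st}-S_{rt}-S_{sr}=0$. By (c), one of them is deterministic.
\end{proof}

\begin{lemma}\label{l:local}
Suppose (c) holds, and let $E=A(t,s,\kappa)$ be the face of an edge at $(t,s)$. For all $r>t$ close enough to $t$, $v^r$ is an affine function of $v^s$ on $E$.
\end{lemma}

\begin{proof}
If a member of $E$ has negative value to $t$, use (O2). Otherwise, by (O1), all members have nondecreasing values on $[t,s]$. If $\kappa=1$, these values are constant on $[t,s]$ and the claim holds. So let $\kappa<1$.

Map each $c\in E$ to the point $(v^s(c),v^r(c))$. At $r=t$ the points lie on a line of slope $\kappa$, and their abscissas are not all equal. Hence there is an open interval $J$ with $\kappa\in J\subset(0,1)$ such that, for all $r$ near $t$:
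\begin{itemize}
\item $A(r,s,\gamma)\subseteq E$ for every $\gamma\in J$;
\item any segment joining two distinct points is vertical or has slope in $J$.
\end{itemize}
In particular, $z=v^s-v^r$ takes different values at different points.

Suppose the points are not collinear. Their convex hull has a vertex $\xi$ at which $z$ is neither smallest nor largest. The line of slope $1$ through $\xi$ crosses the interior and meets the boundary at a second point $\xi'$. No bundle of $E$ maps to $\xi'$, so it is interior to a side $\sigma$. This side is not vertical, since otherwise the segment from $\xi$ to one of its ends would have slope greater than $1$.

Consider the right end of the chord from $\xi$ to $\xi'$. A side containing it has an outward normal with positive inner product with $(1,1)$. Such a side is either vertical or an upper side with slope in $J$. Likewise, a side containing the left end is either vertical or a lower side with slope in $J$. At least one side at $\xi$ is not vertical, and $J$ is open. So there are $\gamma,\gamma'\in J$ such that the maximizers of $v^r-\gamma v^s$ and the minimizers of $v^r-\gamma'v^s$ over the hull are the sets $\{\xi\}$ and $\sigma$, in some order.

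For small $\alpha>0$, the bundles maximizing $v^t-\kappa v^s-\alpha(v^r-\gamma'v^s)$ are the members of $E$ that minimize $v^r-\gamma'v^s$. Apply Lemma \ref{l:three} with $\beta=\kappa-\alpha\gamma'$ and with lotteries $a,a'$ representing the left and right ends of the chord. It gives a bundle of $E$ mapped into $\sigma$ with the same $z$ as $\xi$. That bundle maps to $\xi'$, a contradiction.
\end{proof}

\subsection{From Three Types to a Ladder}

\begin{lemma}\label{l:persist}
If (c) holds, edges persist.
\end{lemma}

\begin{proof}
Call an edge at $(t,s)$ \emph{good} if $d>0$ on $[t,s]$.

\textbf{Step 1: Raising the low type.} Take an edge $(b,b')$ at $(t,s)$ with face $E$. Let $r_0$ be the first zero of $d$ in $[t,s]$, or $s$ if the edge is good. I claim that
\begin{equation}\label{eq:raise}
E\subseteq A(r,s,d(r)/d(s))\quad\text{for all }r\in[t,r_0].
\end{equation}
The set of $r$ with this property is closed and contains $t$. If it contains $r<r_0$, then $(b,b')$ is an edge at $(r,s)$ with a face $E'\supseteq E$. By Lemma \ref{l:local}, for $r'$ slightly above $r$, the function $v^{r'}-\frac{d(r')}{d(s)}v^s$ is constant on $E'$. By continuity it is strictly smaller outside $E'$. So the set contains all such $r'$, and \eqref{eq:raise} follows.

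\textbf{Step 2: Lowering the high type slightly.} Suppose the edge is good. By \eqref{eq:raise}, for $c\in E$ the ratio $[v(c,\cdot)-v(b,\cdot)]/d$ is constant on $[t,s]$. For $c\notin E$, inequality \eqref{eq:edge} is strict. Hence $(b,b')$ is an edge at $(t,s')$ for all $s'$ slightly below $s$.

\textbf{Step 3: Every edge is good.} Fix $t$, and suppose some edge at some $(t,s)$ is not good. Over all $s$ and all such edges, choose $(b,b')$ with $v(b,t)$ smallest. By \eqref{eq:raise}, $b$ is efficient for $r_0$. It is not efficient for $t$. Also $v(b,t)>0$: otherwise $b\in E$ and (O1) give $v(b,r_0)=0<v(b',r_0)$. Consider the closed set
\[
\Sigma=\{s'\in[r_0,s]:b\in A(t,s',\kappa)\text{ for some }\kappa\in[0,1]\}.
\]
It contains $s$. It does not contain $r_0$, because a bundle that maximizes both $v^t-\kappa v^{r_0}$ and $v^{r_0}$ maximizes $v^t$. So $s_0=\min\Sigma>r_0$.

Let $\kappa$ be the largest number with $b\in A(t,s_0,\kappa)$. Then $\kappa\le1$ because $v(b,s_0)\ge v(b,t)>0$, and $\kappa>0$ because $b$ is not efficient for $t$. By maximality, some $c\in A(t,s_0,\kappa)$ has $v(c,s_0)<v(b,s_0)$, and hence $v(c,t)<v(b,t)$. By (O2), we may take $v(c,t)\ge0$. Thus $(c,b)$ is an edge at $(t,s_0)$, and it is good by the choice of $b$. By Step 2, $\Sigma$ contains types below $s_0$, a contradiction.

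\textbf{Step 4.} By Steps 1 and 3, an edge at $(t,s)$ is an edge at $(t',s)$ for every $t'\in[t,s)$. The set of $s'\in(t',s]$ for which it is an edge at $(t',s')$ is closed in $(t',s]$, since $d>0$ there. By Step 2 this set extends to the left of each of its points. So it is all of $(t',s]$.
\end{proof}

\begin{lemma}\label{l:assemble}
If edges persist, then (e) holds.
\end{lemma}

\begin{proof}
I show by induction that if $N_k\ne\emptyset$, then $N_k$ is an interval containing $\ot$ and $(b_{k-1},b_k)$ is an edge at $(t,\ot)$ for all $t\in N_k\setminus\{\ot\}$. As $N_k$ is open in $T$, it contains types $t<\ot$. Fix one.

First, $b_{k-1}\in A(t,\ot,\kappa)$ for some $\kappa>0$. For $k>1$ this follows from the induction hypothesis. For $k=1$, let $\kappa$ be the largest ratio $v(b,t)/v(b,\ot)$ among bundles with $v(b,t)>0$. If $v(c,t)\le0$, mix $c$ with a bundle attaining $\kappa$ so that the mixture is worth zero to $t$. Then (O1) gives $v(c,t)\le\kappa v(c,\ot)$. So $\emptyset\in A(t,\ot,\kappa)$.

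Since $b_{k-1}$ is not efficient for $t$, the smallest $\kappa$ with $b_{k-1}\in A(t,\ot,\kappa)$ is positive. At that $\kappa$, it ties with some $b'$ that is worth more to $\ot$, and hence to $t$. So $(b_{k-1},b')$ is an edge at $(t,\ot)$. By persistence, $[t,\ot]\subseteq N_k$, and the same $b'$ works for all types in $[t,\ot)$. As $\B$ is finite, one $b'$ works for all $t\in N_k\setminus\{\ot\}$.

By \eqref{eq:edge}, this $b'$ maximizes the integrand in Algorithm \ref{alg} at every $t\in N_k$. By continuity, $b_k$ has the same integrand. So $d_k$ is a positive multiple of $v(b',\cdot)-v(b_{k-1},\cdot)$ on $N_k$, and $(b_{k-1},b_k)$ is also an edge. This completes the induction.

Now $d_k>0$ on $N_k$ and $d_k\le0$ on $N_{k-1}\setminus N_k$, so $T_k=N_k$ for $k\ge1$. The algorithm stops only when the next set is empty, so (i) holds. Persistence, \eqref{eq:edge} and $\kappa\le1$ show that $\rho_k(b,\cdot)$ and $d_k$ are nondecreasing on $T_k$. This gives (ii).
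\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ordered}]
Lemmas \ref{l:persist} and \ref{l:assemble} give (c)$\Rightarrow$(e). Theorem \ref{t:price} gives (d)$\Rightarrow$(a). The implications (e)$\Rightarrow$(d) and (a)$\Rightarrow$(b) are immediate.

For (b)$\Rightarrow$(c), I use the standard discounting argument for continuity of revenue \citep{mp,hr19}. Let $F$ have finite support and let $\varepsilon\in(0,1)$. Smoothing $F$ gives $F'$ with a continuous, positive density, and a coupling of $t\sim F$ and $t'\sim F'$ such that $\max_b|v(b,t)-v(b,t')|\le\varepsilon$ with probability at least $1-\varepsilon$.

Take any mechanism. Delete contracts with negative prices, add $(\emptyset,0)$, take the closure, and let the displaced types choose again. No payment falls. Now multiply all prices by $1-\sqrt\varepsilon$ and let each type choose a best contract, measurably. Suppose $t$ paid $p$ before the discount, and an $\varepsilon$-close $t'$ chooses a contract with undiscounted price $p'$. Adding the two choice inequalities gives $\sqrt\varepsilon(p'-p)\ge-2\varepsilon$. Prices lie in $[0,\max V]$, so $\Rev(F')\ge\Rev(F)-O(\sqrt\varepsilon)$. The argument is symmetric in $F$ and $F'$ and preserves determinism. Hence (b) gives $\Rev(F)\le\DRev(F)+O(\sqrt\varepsilon)$ for every $\varepsilon$.
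\end{proof}

\section{Proofs for the Discussion of Assumptions}\label{app:feng}

If $g$ is a linear combination of values and $\psi$ is the same combination of virtual values, then
\begin{equation}\label{eq:tail}
(1-F(t))g(t)=\int_t^{\ot}\psi\,dF,\qquad g(\ot)=\psi(\ot).
\end{equation}
Since $v(\emptyset,\cdot)=0$, every such combination is a multiple of a difference between two lotteries. I also use the following fact: if $h>0$ on an interval and $g-\lambda h$ is single-crossing for every $\lambda\in\mathbb{R}$, then $g/h$ is monotonic there. Otherwise three points form a strict peak or valley of $g/h$, and an intermediate $\lambda$ gives two sign changes.

\begin{proof}[Proof of Proposition \ref{p:feng}]
Take an edge at $(t,s)$. By single crossing, $d>0$ on $[t,s]$ and each ratio $[v(c,\cdot)-v(b,\cdot)]/d$ is monotonic there. By \eqref{eq:edge} it is nondecreasing. So edges persist, and Lemma \ref{l:assemble} gives a ladder.

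Now assume (F2) and (F3). If the sign of $\psi$ is nondecreasing, so is that of $g$. Indeed, if $\psi(\ot)\le0$, then $g$ and $\psi$ have the same sign by \eqref{eq:tail}. If $\psi(\ot)>0$, then $(1-F)g$ increases strictly where $\psi<0$, and $g>0$ where $\psi\ge0$. Replacing $\psi$ by $-\psi$ if necessary, (F3) makes all differences of lottery values single-crossing.

By (F2), each $v(b,\cdot)$ is monotonic. If it is nonincreasing and $b\ne\emptyset$, it is negative, because $v(b,\ut)\le\phi(b,\ut)<0$. So for any lottery we can write $v(a,\cdot)=g^++g^-$, where $g^+$ collects the nondecreasing bundles and $g^-\le0$ collects the rest. Suppose $v(a,t)>0$, and let $\lambda=-g^-(t)/g^+(t)\in[0,1)$. If $\lambda=0$, then $g^-\equiv0$ and $v(a,\cdot)$ is nondecreasing. Otherwise the virtual value of $g^-+\lambda g^+$ is negative at $\ut$, so its sign is nondecreasing. The same then holds for $g^-+\lambda g^+$, which vanishes at $t$. For $s>t$ this gives $v(a,s)\ge(1-\lambda)g^+(s)\ge(1-\lambda)g^+(t)=v(a,t)$.
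\end{proof}

\begin{proof}[Proof of Proposition \ref{p:envelope}]
By (F1), the set $I_k$ on which $c_k$ attains the envelope is a closed interval. By minimality, only consecutive intervals meet, and each has a nonempty relatively open \emph{private} part that meets no other. Let $\psi_k=\phi(c_k,\cdot)-\phi(c_{k-1},\cdot)$. It is negative on the private part of $I_{k-1}$, zero at $s_k$, and positive on the private part of $I_k$. So $\psi_k\le0$ below $s_k$ and $\psi_k\ge0$ above. By \eqref{eq:tail}, $g_k(s_k)>0$ and $(1-F)g_k$ is largest at $s_k$. Hence $g_k(t)\le g_k(s_k)$ for $t\le s_k$.

``If'': Assign $c_k$ to the types between $s_k$ and $s_{k+1}$ at the price $\sum_{i\le k}g_i(s_i)$. The last inequality rules out upward deviations. Condition \eqref{eq:down} rules out downward ones and gives IR. By the envelope theorem, the revenue of any mechanism is $\E[\phi(a(t),t)]-U(\ut)$, which here equals $\E[\max_b\phi(b,t)]$.

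``Only if'': Suppose prices $P_k$ earn this amount. Then almost every type receives a bundle on the envelope. By continuity, $c_{k-1}$ is a best choice for $s_k$, so $P_k-P_{k-1}\ge g_k(s_k)$ for every $k$. Let $t\in[s_k,s_{k+1}]$. If $c_k$ is best for $t$, then $\sum_{i=j}^kg_i(t)\ge P_k-P_{j-1}$, which gives \eqref{eq:down}. Otherwise $t\in I_{k-1}\cap I_k$ and $c_{k-1}$ is best. The same argument handles the terms with $i<k$, and $g_k(t)\ge g_k(s_k)$ because $(1-F)g_k$ is a positive constant on $I_{k-1}\cap I_k$.

For the last two claims, it suffices that each $g_k$ be nondecreasing on $[s_k,\ot]$. Under (F2) this holds because $\psi_k(s_k)=0<g_k(s_k)$ implies $g_k'(s_k)>0$. Under (F3) and Assumption \ref{a:order}, it holds for $g_1=v(c_1,\cdot)$. For $k\ge2$, take $t^*$ in the private part of $I_{k-1}$. On $[t^*,\ot]$ we have $\psi_1>0$, so $\psi_k/\psi_1$ is monotonic. It is negative at $t^*$ and zero at $s_k$, hence nondecreasing. By \eqref{eq:tail}, $g_k(t)/g_1(t)$ is its average over $[t,\ot]$ with weights $\psi_1\,dF$. This average is nondecreasing and positive on $[s_k,\ot]$, and so is $g_1$. Their product $g_k$ is therefore nondecreasing there.
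\end{proof}

\section{Proofs for Multidimensional Types}\label{app:general}

\subsection{Proof of Theorem \ref{t:general}}

Theorem \ref{t:price} gives sufficiency. Suppose the valuation is lottery-proof. I use three tools.

\emph{Priorities.} On a finite set of types, mechanisms form a pointed polyhedron on which payments are bounded above. Let $L_1,\dots,L_q$ be nonnegative combinations of payments. For small $\varepsilon>0$, the objective $\sum_i\varepsilon^iL_i$ ranks the finitely many vertices lexicographically, so all its maximizers are lexicographic maximizers of $(L_1,\dots,L_q)$. Hence some lexicographic maximizer is deterministic.

\emph{Perturbations.} Call $t\in T_+$ \emph{regular} if no two bundles have the same positive value to $t$. A regular type has a unique efficient bundle, which is locally constant. By Assumption \ref{a:nondeg}, regular types are open and dense in $T_+$. So are the types whose positive values avoid a given finite set of numbers.

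\emph{Two relations.} For $t,s\in T_+$, write $t\preceq s$ if $v(a,s)\ge v(a,t)$ for all lotteries with $v(a,t)>0$. This relation is transitive and closed in $T_+\times T_+$. If $t\preceq s\preceq t$, then $v^t$ and $v^s$ agree on a nonempty open set of lotteries, so $v^t=v^s$. Say that $s$ \emph{envies} $t$ if $v(e,s)>V(t)$ for every $e$ efficient for $t$. This is an open condition, and it implies $V(s)>V(t)$.

\medskip
\textbf{Step 1: If $s$ envies $t$, then $t\preceq s$.} By closedness, we may assume that no positive value of $t$ is a value of $s$. Give first priority to the payment of $s$ and second to that of $t$. Then $s$ pays $V(s)$, and $t$ pays
\[
\max\{v(a,t):v(a,s)\le v(a,t)\}.
\]
If $t\not\preceq s$, this maximum is positive. It is attained by a bundle, which is not efficient for $t$ and satisfies the constraint strictly. Mixing in an efficient bundle does better, a contradiction.

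\medskip
\textbf{Step 2: If $s$ envies $t$ and $t'$, and $V(t)<V(t')$, then $t\preceq t'$.} By closedness, assume $t,t'$ are regular, with efficient bundles $e,e'$ and $v(e,t')\ne V(t)$. If $t'$ envies $t$, use Step 1. Otherwise
\begin{equation}\label{eq:horizontal}
v(e,t')<V(t)\quad\text{and}\quad v(e',t)<V(t').
\end{equation}
I show that no two regular types envied by $s$ satisfy \eqref{eq:horizontal}. Let $\zeta=v(e,s)-V(t)$ and $\zeta'=v(e',s)-V(t')$. By perturbation and symmetry, assume $0<\zeta<\zeta'$. Perturb $t'$ again so that no positive $v(c,t')$ equals $v(c,t)$ or $v(c,s)-\zeta$.

Give priority to $t$, then $s$, then $t'$. Type $t$ buys $e$ at $V(t)$, so $U(s)\ge\zeta$. Type $s$ then buys an efficient allocation at $V(s)-\zeta$. This is feasible because the price is at least $V(t)$ and exceeds $V(t')$. Neither contract gives $t'$ positive utility, so $t'$ pays
\[
\max\{v(a,t'):v(a,t)\le v(a,t'),\ v(a,s)-\zeta\le v(a,t')\}.
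\]
A small probability of $e'$ is feasible, so the maximum is positive. It is attained by a bundle. That bundle is not $e'$, as $\zeta<\zeta'$, and it satisfies both constraints strictly. Mixing in $e'$ does better, a contradiction.

\medskip
\textbf{Step 3: Constructing one market.} Let $C$ be a nonempty set that is open and closed in $T_+$. Let $s$ maximize $V$ on $C$. Let $D$ be the open set of types in $C$ that $s$ envies, and let $M$ be its closure in $C$. By Steps 1 and 2, for $t,t'\in M$,
\begin{equation}\label{eq:chain}
t\preceq s,\qquad\text{and}\qquad V(t)<V(t')\ \Rightarrow\ t\preceq t' .
\end{equation}

\emph{$M$ is open and contains $s$.} Suppose $t\in C$, $t\preceq s$ and $V(t)=V(s)$. A bundle efficient for a type near $t$ is efficient for $t$, and hence for $s$. A dense set of the nearby types have $V<V(s)$, and these lie in $D$. So a neighborhood of $t$ lies in $M$. In particular $s\in M$. Suppose instead that $t\in M$ and $V(t)<V(s)$. The set $\{x\in D:V(x)>V(t)\}$ is open and nonempty. Choose $x$ in it with no value equal to $V(t)$. Then $t\preceq x\preceq s$ shows that $t\in D$.

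\emph{Either $M=T$ or $V(M)=(0,V(s)]$.} If a level $y\in(0,V(s))$ is missed, then $M\cap\{V>y\}$ is open and closed in $T$, so it equals $T$. In both cases $V(M)$ is an interval. Inserting an intermediate type whose positive values avoid those of $t$ in \eqref{eq:chain} now gives, for $t,t'\in M$,
\begin{equation}\label{eq:strict}
V(t)<V(t')\ \text{ and }\ v(b,t)>0\quad\Rightarrow\quad v(b,t)<v(b,t').
\end{equation}

\emph{On $M$, $v^t$ depends only on $V(t)$.} Fix a level $y\in V(M)$. Let $K^+$ and $K^-$ be the types of $M$ at level $y$ that are limits of types at higher and at lower levels, respectively. The level set is nowhere dense, so it equals $K^+\cup K^-$. By \eqref{eq:chain} and closedness, any $t,t'\in K^+$ satisfy $t\preceq t'\preceq t$, so they have the same values. The same holds in $K^-$. If $K^+$ and $K^-$ were nonempty and disjoint, $(M\cap\{V>y\})\cup K^+$ would be a nonempty proper subset of $T$ that is open and closed. So all types of $M$ at level $y$ have the same values. By compactness, these values are continuous in $y$.

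Identify types of $M$ with their levels. By \eqref{eq:chain} they are ordered, so Lemmas \ref{l:persist} and \ref{l:assemble} give a ladder on $M$ with the monotonicity properties in (e). If $d_{k+1}/d_k$ is constant on $T_k$ for some $1\le k<m$, deleting $b_k$ leaves a ladder with the same properties. Assume that all such rungs have been deleted.

\medskip
\textbf{Step 4: The partition.} Apply Step 3 to $C=T_+$, remove the resulting market, and repeat. Suppose there is more than one market. Each then has levels down to $0$.

No type of a later market has the same values as a type of an earlier one, since the proof of openness in Step 3 would place it in the earlier one. Moreover, \emph{no type envies a type of another market}. Suppose $s'\in M$ envies $t$ in another market, and let $x\in M$ have level $V(t)$. By \eqref{eq:strict}, $s'$ also envies the types of $M$ at levels slightly below and slightly above $V(t)$. Step 2 and continuity give $x\preceq t\preceq x$, so $v^x=v^t$, a contradiction.

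If regular types of two markets had the same efficient bundle, then after a perturbation one would envy the other. Every market contains regular types, so the process stops after at most $|\B|$ rounds.

Steps 1--4 use distributions on at most three types. There is at most one market if $V>0$ on $T$, by connectedness. The same holds if some bundle is efficient for all types, by the preceding paragraph. This proves the second part of the theorem.

\medskip
\textbf{Step 5: Separation.} Suppose a rung $b_k$ of $M$ has $v(b_k,w_0)>0$ for a type $w_0$ of another market $M'$. I first choose priorities that force $b_k$ to be sold below $v(b_k,w_0)$.

Write $M=(0,\bar y]$ and $T_j=(\tau_j,\bar y]$. Then $d_j(t)\to0$ as $t\downarrow\tau_j$. Indeed, if $i$ is the least index with $\tau_i=\tau_j$, then $0<d_j\le V-v(b_{i-1},\cdot)$ on $T_j$. The right side tends to $0$, because either $i=1$ and $\tau_j=0$, or $b_{i-1}$ is efficient at $\tau_j$.

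Choose regular types $t_1\le\dots\le t_k<s$, with $t_j$ slightly above $\tau_j$ and $s\in T_m$ near $\bar y$, such that:
\begin{itemize}
\item for $j<k$, $t_j=t_{j+1}$ if $\tau_j=\tau_{j+1}$, and $t_j\le\tau_{j+1}$ otherwise;
\item the prices $P_j=\sum_{i\le j}d_i(t_i)$ satisfy $P_k<v(b_k,w_0)$;
\item if $k<m$, then $d_{k+1}/d_k$ is strictly smaller at $t_k$ than at $s$.
\end{itemize}
The last choice is possible because that ratio is nondecreasing and not constant on $T_k$.

The bundle $b_k$ lies in $A(t_k,s,\kappa)$ for $\kappa=d_k(t_k)/d_k(s)\le1$. It also does for a smaller $\kappa\ge0$, namely $d_{k+1}(t_k)/d_{k+1}(s)$ if $t_k\in T_{k+1}$, and $0$ otherwise. Fix $\kappa$ strictly between these two numbers. A bundle that ties with $b_k$ there ties at both ends, and so has the same value to $t_k$. By regularity, $A(t_k,s,\kappa)=\{b_k\}$.

Give priority to the payments of the distinct types $t_j<t_k$, in increasing order, and then to $(1-\kappa)p(t_k)+\kappa p(s)$. These priorities determine the contracts of all these types. To see this, group equal cutoffs, and let $j$ be the last index of a group and $i$ that of the previous group ($i=0$ and $P_0=0$ for the first). By induction $(b_i,P_i)$ is available, so
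\[
U(t_j)\ge v(b_i,t_j)-P_i=v(b_j,t_j)-P_j .
\]
If $j<k$, then $b_j$ is uniquely efficient for $t_j$. So $p(t_j)\le P_j$, with equality only for the contract $(b_j,P_j)$. For $j=k$, IC gives
\[
(1-\kappa)p(t_k)+\kappa p(s)\le v(a(t_k),t_k)-\kappa v(a(t_k),s)+\kappa V(s)-U(t_k).
\]
The resulting bound is attained only if $t_k$ receives $(b_k,P_k)$ and $s$ receives $b_m$ at $P_k+V(s)-v(b_k,s)$. By Lemma \ref{l:comon}(b) with cutoffs $t_1,\dots,t_k,s,\dots,s$, all these bounds are attained together.

Let $\mathcal C$ be this list of contracts, $\underline P>0$ its lowest price, and $\eta(w)=\max_{(b,P)\in\mathcal C}[v(b,w)-P]$. Then $\eta(w_0)>0$ and $\eta(w)\le V(w)-\underline P$. Choose a regular $w'\in M'$ with $V(w')<\underline P$, and let $w_1\in M'$ have level $\underline P$. By \eqref{eq:strict},
\[
\theta=\min\{v(c,w_1)-v(c,w'):v(c,w')>0\}>0 .
\]
By the intermediate value theorem, some $w\in M'$ has $0<\eta(w)<\theta$. Its level exceeds $\underline P$, so $w_1\preceq w$.

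Append the payments of $w$ and then $w'$ to the priorities, and consider a lexicographic maximizer. Type $w$ pays at least $\underline P$, since $w$ could be given a best contract in $\mathcal C$. Also $U(w)=\eta(w)$, since otherwise the seller could exclude $w'$ and raise the price for $w$.

Type $w'$ pays a positive amount. Indeed, the seller can sell $w'$ a small probability of the bundle efficient for $w'$, at its full value. This gives $w$ less than $\eta(w)$. It gives types of $M$ at most $0$, because they do not envy $w'$. All other contracts cost more than $V(w')$.

In a deterministic maximizer, $w'$ therefore buys a bundle $c$ at a positive price no greater than $v(c,w')$. This contract gives $w$ at least $v(c,w)-v(c,w')\ge\theta>U(w)$, which violates IC. So the ladders are separated. \qed

\subsection{Proof of Corollary \ref{c:analytic}}

Subtracting the constant $v(b^{root},\cdot)$ from all values and all payments preserves IC, IR and determinism. So it preserves lottery-proofness. An analytic function that is constant on a nonempty relatively open subset of $T$ is constant on $T$. After the subtraction no bundle has a constant positive value, and duplicates have been removed. Hence Assumption \ref{a:nondeg} holds and Theorem \ref{t:general} applies. \qed

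\section{Proof for Additive Values}

\begin{proof}[Proof of Corollary \ref{c:additive}]
Suppose the valuation is lottery-proof, and take the ladder in Theorem \ref{t:ordered}(e). Only the grand bundle is efficient, so it is the last rung and $T_k=T$ for all $k\le m$. Fix a good $i$, and choose $k$ with $i\in b_k\setminus b_{k-1}$. The relative values of $b_{k-1}\cup\{i\}$ and $b_k\setminus\{i\}$ are $w_i/d_k$ and $1-w_i/d_k$. Both are nondecreasing, so $w_i/d_k$ is constant. For any good $j$, adding it to or removing it from $b_{k-1}$ gives the relative value $\pm w_j/d_k$. Hence $w_j/w_i$ is monotonic.

Conversely, number the goods so that $w_j/w_i$ is nondecreasing for $i<j$, and let $b_k=\{1,\dots,k\}$. Then $d_k=w_k$, and
\[
\rho_k(b,\cdot)=\sum_{j\in b,\ j\ge k}\frac{w_j}{w_k}-\sum_{j\notin b,\ j<k}\frac{w_j}{w_k}
\]
is nondecreasing. So this is a ladder. By Theorem \ref{t:price}, the optimal revenue is the sum of the goods' monopoly revenues, which separate sales attain.
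\end{proof}

\end{document}
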